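\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\hX}{\widehat X}

\begin{document}

\title{Simple poles and local unique factorization in upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Keller and Qin proved that full rank upper cluster algebras have unique factorization locally at each seed. We give a short proof that starts from the mutation rules and assumes neither the Starfish Theorem nor the Laurent phenomenon. Both come out as corollaries in full rank. The proof rests on one observation: a logarithmic Jacobian has at most a simple pole along a prime.

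As applications, we recover their factoriality criterion and their characterization of equal cluster Poisson variables. The latter is obtained without Laurent positivity, sign-coherence or compatibility degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Each seed $t$ of a cluster algebra \cite{FZ1} determines a Laurent polynomial ring $\LL(t)$, and the intersection of these rings is the upper cluster algebra $\U$. Although every $\LL(t)$ is factorial, $\U$ often is not \cite{GLS}. The main theorem of Cao, Keller and Qin \cite[Theorem 3.7]{CKQ} says that in full rank, factorization is still unique as far as the cluster variables of one seed are concerned.

Their proof is a short deduction from the Laurent phenomenon and the Starfish Theorem \cite[Corollary 1.9]{BFZ}, which expresses $\U$ through one seed and its neighbours. The difficulty lies in the Starfish Theorem. Berenstein, Fomin and Zelevinsky prove it by a chain of explicit computations of intersections of Laurent rings. Gross, Hacking and Keel \cite{GHK} approach it through blowups of toric varieties and elementary transformations. Fei \cite[Theorem 1.3]{Fei} recently proved a version for Laurent phenomenon algebras, whose exchange polynomials are required to be irreducible.

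\subsection{Main results}

\subsubsection*{Local unique factorization}
We reprove the theorem of \cite{CKQ} in full generality (see Theorem \ref{thm:main}): \emph{if $\U$ has full rank and $t$ is a seed, then every non-zero $M\in\U$ has exactly one expression $M=N\cdot L$ with $N$ a cluster monomial in $t$ and $L\in\U$ divisible by no cluster variable of $t$.}

We fix one prime $p$ of one ring $\LL(s)$ and follow it through the mutations. If $p$ divided two of the binomials $1+\hX_{k;t}$ of a seed $t$, a logarithmic Jacobian would have a double pole along $p$, which is impossible (see Lemma \ref{lem:pole}). An induction, one mutation at a time, then shows that $p$ divides at most one cluster variable in each seed (see Proposition \ref{prop:one}). The theorem follows at once. These two steps replace the proofs of both the Starfish Theorem and the Laurent phenomenon. They need no comparison of Laurent rings, no computation with several consecutive mutations, and no birational geometry. We quote only the two routine mutation formulas in Proposition \ref{prop:quoted}.

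Several ingredients are known. The logarithmic volume form is preserved up to sign by mutation; this is central to \cite{GHK} and appears as a Jacobian identity in \cite{CL18}. The bound on poles of logarithmic forms is classical. Testing one height-one prime at a time is the method of the starfish lemma of Fomin and Pylyavskyy \cite{FP}, where coprimality of the cluster variables is a hypothesis. Pompili \cite[Section 4]{Pom} interpreted the valuation pairing of \cite{CKQ} through the discrete valuations that we use. What we believe to be new is the use of the pole bound to prove coprimality, and the induction this makes possible.

\subsubsection*{Application to factoriality}
A full rank upper cluster algebra is factorial exactly when the exchange binomials of one seed are irreducible \cite[Theorem 4.9]{CKQ}. We include the short deduction (see Theorem \ref{thm:ufd}).

\subsubsection*{Application to cluster Poisson variables}
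In \cite[Theorem 7.5]{CKQ}, the equality of two cluster Poisson variables is shown to be equivalent to five conditions on cluster variables, extending work of Sherman-Bennett \cite{SB} in finite type. That proof uses Laurent positivity \cite{GHKK}, tropical duality \cite{NZ} and the compatibility theorems of \cite{CL20}. We give a proof that uses none of these (see Theorem \ref{thm:poisson}).

\subsection{Contents}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} contains the whole proof of the main theorem. Sections \ref{sec:ufd} and \ref{sec:poisson} give the applications. The results depend on each other as follows.
\[
\text{Lemma \ref{lem:pole}}\to\text{Proposition \ref{prop:one}}\to\text{Theorem \ref{thm:main}}\to\text{Lemma \ref{lem:prime}}\to\text{Theorems \ref{thm:ufd}, \ref{thm:poisson}}
\]

\subsection{Convention and assumption}
The ground ring $\mathbb K$ is any factorial domain of characteristic $0$. The coefficient semifield $(\mathbb P,\oplus,\cdot)$ is assumed to have a free abelian multiplicative group, with a fixed basis $(Z_\alpha)$. This includes the tropical semifields, that is, geometric type. We write $[b]_+=\max(b,0)$.

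\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and upper cluster algebras}
Let $\mathcal F$ be a field of rational functions in $n$ variables over the fraction field of $\mathbb{KP}$. A \emph{seed} $t$ consists of a skew-symmetrizable $n\times n$ integer matrix $B_t=(b^t_{ij})$, a tuple $X_t=(X_{1;t},\dots,X_{n;t})$ in $\mathbb P$, and a tuple $A_t=(A_{1;t},\dots,A_{n;t})$ of free generators of $\mathcal F$, called \emph{cluster variables}. We drop $t$ when it is clear, and mark the data of a mutated seed with a prime.

The mutation $\mu_k$ negates row and column $k$ of $B$ and adds $\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ to every other entry $b_{ij}$. It sets $X_k'=X_k^{-1}$ and $X_j'=X_jX_k^{[b_{kj}]_+}(1\oplus X_k)^{-b_{kj}}$ for $j\ne k$. It replaces $A_k$ by $A_k'=P_k/A_k$, where
\begin{equation}\label{eq:P}
P_k=\frac{1+\hX_k}{1\oplus X_k}\prod_i A_i^{[-b_{ik}]_+},\qquad \hX_k=X_k\prod_iA_i^{b_{ik}}.
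\end{equation}
The \emph{exchange binomial} $P_k$ does not involve $A_k$, and no cluster variable occurs in both of its terms. All seeds below are obtained from one seed by iterated mutation.

The ring $\LL(t)=\mathbb{KP}[A_{1;t}^{\pm1},\dots,A_{n;t}^{\pm1}]$ is the Laurent polynomial ring over $\mathbb K$ in the \emph{extended cluster} $\widetilde A_t=A_t\cup\{Z_\alpha\}$. It is therefore factorial. A \emph{monomial in $t$} is a Laurent monomial in $\widetilde A_t$ with coefficient $1$. A \emph{cluster monomial in $t$} is a product $A_t^{\mathbf a}=\prod_iA_{i;t}^{a_i}$ with $\mathbf a\in\mathbb N^n$. The \emph{upper cluster algebra} is $\U=\bigcap_t\LL(t)$.

\begin{proposition}\label{prop:quoted}
\begin{itemize}
\item[(i)] {\rm(\cite[Proposition 3.9]{FZ4}).} Under $\mu_k$ we have $\hX_k'=\hX_k^{-1}$ and
\begin{equation}\label{eq:hat}
\hX_j'=\hX_j\,\hX_k^{[b_{kj}]_+}(1+\hX_k)^{-b_{kj}}\qquad(j\neq k).
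\end{equation}
\item[(ii)] {\rm(\cite[Proposition 5.8]{FZ1}, \cite[Lemma 3.2]{BFZ}).} In geometric type, the extended exchange matrix $\widetilde B_t$, whose columns are the exponent vectors of the monomials $\hX_{k;t}$, changes by matrix mutation. Its rank is independent of $t$.
\end{itemize}
\end{proposition}

\begin{definition}
We say that $\U$ has \emph{full rank} if, for every seed $t$, the exponent vectors of $\hX_{1;t},\dots,\hX_{n;t}$ are linearly independent.
\end{definition}

In geometric type this is the definition of \cite{CKQ}, by Proposition \ref{prop:quoted} (ii). Full rank gives $\hX_k\ne1$, so $P_k$ is a sum of two distinct monomials.

\subsection{Valuations}
Let $\mathcal V$ be the set of $p$-adic valuations $\nu$ on $\mathcal F$, where $p$ runs over the prime elements of all the rings $\LL(s)$. Write $\OO_\nu$ for the valuation ring of $\nu$, and $f\equiv g$ for $\nu(f-g)>0$. Every $\nu\in\mathcal V$ vanishes on $\mathbb P$. Since each $\LL(s)$ is factorial,
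\begin{equation}\label{eq:U}
\U=\{M\in\mathcal F\mid \nu(M)\ge0\text{ for all }\nu\in\mathcal V\}.
\end{equation}

\section{Local unique factorization}\label{sec:main}

In this section $\U$ has full rank. In the first two statements, $\nu$ is the valuation of a fixed prime element $p$ of $\LL(s)$.

\begin{lemma}[Simple Pole Lemma]\label{lem:pole}
Assume that $p$ divides no non-zero integer, and let $t$ be any seed. Then $\nu(1+\hX_{k;t})>0$ for at most one $k$, and for this $k$ the value is $1$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be the variables of $\widetilde A_s$. (If $\mathbb P$ has infinite rank, keep only the finitely many $Z_\alpha$ that occur in the $\hX_{k;t}$, and treat the others as constants throughout.) For $f\in\mathcal F^\times$, the \emph{row} of $f$ is the vector $(z_jf^{-1}\partial f/\partial z_j)_j$. The row of a product is the sum of the rows. Let $J(f_1,\dots,f_r)$ be the determinant of the rows of $f_1,\dots,f_r$. It has two properties.

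(a) \emph{We always have $\nu(J)\geq-1$.} Write $f_i=p^{a_i}u_i$ with $u_i\in\OO_\nu^\times$. The derivations $z_j\partial/\partial z_j$ preserve $\OO_\nu$. So the rows of the $u_i$ have entries in $\OO_\nu$, and the row of $p$ has entries in $p^{-1}\OO_\nu$. Expand $J$ by multilinearity. Every term that uses the row of $p$ twice is zero.

(b) \emph{We have $J(\widetilde A_t)=\pm1$.} This is clear at $s$. A mutation replaces the row of $A_k$ by its negative plus the row of $P_k$. By the chain rule, the row of $P_k$ is an $\mathcal F$-linear combination of the rows of the other variables. So $J$ only changes sign.

Now let $I=\{k\mid\nu(1+\hX_{k;t})>0\}$. By full rank, we can add variables from $\widetilde A_t$ to the monomials $\hX_{k;t}$, $k\in I$, to get a list of $r$ monomials whose exponent matrix has determinant $\Delta\in\mathbb Z\setminus\{0\}$. By (b), this list has $J=\pm\Delta$, of valuation $0$. For each $k\in I$, replace $\hX_{k;t}$ by $1+\hX_{k;t}$. This multiplies its row by $\hX_{k;t}/(1+\hX_{k;t})$, whose numerator is a unit because $\hX_{k;t}\equiv-1$. Applying (a) to the new list gives $\sum_{k\in I}\nu(1+\hX_{k;t})\le1$.
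\end{proof}

\begin{proposition}\label{prop:one}
Every seed $t$ is of one of the following two kinds.
\begin{itemize}
\item[(A)] $\nu(A_{i;t})=0$ for all $i$.
\item[(B)] For some $j$, we have $\nu(A_{j;t})=1$, $\nu(A_{i;t})=0$ for $i\ne j$, and $\hX_{j;t}\equiv-1$.
\end{itemize}
In case {\rm(B)}, the seed $\mu_j(t)$ is of kind {\rm(A)}.
\end{proposition}

\begin{proof}
We use induction on the number of mutations from $s$, which is of kind (A). Assume first that Lemma \ref{lem:pole} applies, and mutate a seed $t$ at $k$.

\emph{Case 1: $t$ is of kind {\rm(A)}.} By \eqref{eq:P} and the lemma, $\nu(A_k')=\nu(1+\hX_k)$ is $0$ or $1$. If it is $0$, the new seed is of kind (A). If it is $1$, then $\hX_k'=\hX_k^{-1}\equiv-1$, and the new seed is of kind (B).

\emph{Case 2: $t$ is of kind {\rm(B)} and $k=j$.} The lemma gives $\nu(P_j)=\nu(1+\hX_j)=1$. So $\nu(A_j')=0$, and the new seed is of kind (A).

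\emph{Case 3: $t$ is of kind {\rm(B)} and $k\ne j$.} We show that $\nu(P_k)=0$ and $\hX_j'\equiv\hX_j$, so that the new seed is again of kind (B).

If $b_{jk}=0$, both terms of $P_k$ are units. Since $\nu(1+\hX_j)>0$, the lemma gives $\nu(P_k)=\nu(1+\hX_k)=0$. Also $b_{kj}=0$, so $\hX_j'=\hX_j$.

If $b_{jk}\neq0$, exactly one term of $P_k$ involves $A_j$, so $\nu(P_k)=0$. Put $e=\operatorname{sgn}(b_{jk})=-\operatorname{sgn}(b_{kj})$. Then \eqref{eq:hat} reads $\hX_j'=\hX_j(1+\hX_k^{\,e})^{-b_{kj}}$, and $\nu(\hX_k^{\,e})=|b_{jk}|>0$. So $\hX_j'\equiv\hX_j$.

Finally, suppose that $p$ divides a non-zero integer. Up to a unit, $p$ is then a prime of $\mathbb K$. We claim that every extended cluster consists of units of $\OO_\nu$ whose residues are algebraically independent over $\mathbb K/p\mathbb K$. This holds at $s$. It passes from $t$ to $\mu_k(t)$ because $P_k$, a sum of two distinct monomials not involving $A_k$, has non-zero residue. So all seeds are of kind (A).
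\end{proof}

\begin{corollary}[Laurent phenomenon and Starfish Theorem in full rank]\label{cor:laurent}
All cluster variables lie in $\U$, and $\U=\LL(t)\cap\bigcap_k\LL(\mu_k(t))$ for every seed $t$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:one}, each $\OO_\nu$ contains all cluster variables and at least one of the $n+1$ rings on the right. Apply \eqref{eq:U}.
\end{proof}

\begin{theorem}[Local unique factorization]\label{thm:main}
Let $\U$ be a full rank upper cluster algebra, $t$ a seed and $0\neq M\in\U$. There is exactly one factorization $M=N\cdot L$ such that $N$ is a cluster monomial in $t$, $L\in\U$, and $L/A_{k;t}\notin\U$ for $k=1,\dots,n$.
\end{theorem}

\begin{proof}
Put $\mathcal V_k=\{\nu\in\mathcal V\mid\nu(A_{k;t})=1\}$. This set is non-empty, because $A_{k;t}=P_{k;t}/A'_{k;t}$ is not a unit of $\LL(\mu_k(t))$. Let
\[
m_k=\min_{\nu\in\mathcal V_k}\nu(M)\in\mathbb N .
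\]
By Proposition \ref{prop:one}, for $\mathbf a\in\mathbb Z^n$ the value $\nu(A_t^{\mathbf a})$ is $a_k$ if $\nu\in\mathcal V_k$, and is $0$ if $\nu$ lies in none of these sets. So \eqref{eq:U} gives
\[
M/A_t^{\mathbf a}\in\U\iff a_k\le m_k\text{ for all }k.
\]
Hence $L=M/A_t^{\mathbf a}$ lies in $\U$ and is divisible by no $A_{k;t}$ if and only if $\mathbf a=(m_1,\dots,m_n)$.
\end{proof}

\begin{remark}
The integer $m_k$ is the valuation pairing $(A_{k;t}\mid\mid M)_v$ of \cite{CKQ}. In the coefficient-free counterexample of type $\mathsf A_3$ \cite[Example 3.8]{CKQ}, one has $\hX_1=\hX_3=A_2$. There the conclusion of Lemma \ref{lem:pole} already fails, for $p=1+A_2$.
\end{remark}

\section{Application to factoriality of upper cluster algebras}\label{sec:ufd}

Let $\U$ have full rank. Fix a seed $t$, put $t_k=\mu_k(t)$, and keep the sets $\mathcal V_k$ from the last proof. The statements of this section are known \cite{GLS,CKQ}, and the proof of the theorem follows the usual localization argument of Nagata.

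\begin{lemma}\label{lem:prime}
\begin{itemize}
\item[(i)] We have $\U^\times=\mathbb K^\times\mathbb P$, and the $A_{k;t}$ are pairwise non-associate irreducible elements of $\U$.
\item[(ii)] If $P_{k;t}$ is irreducible in $\LL(t_k)$, then $A_{k;t}$ is prime in $\U$.
\item[(iii)] The hypothesis of {\rm(ii)} holds if the exponent vector of $\hX_{k;t}$ is primitive.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A divisor in $\U$ of a cluster monomial in $t$ is a unit of $\LL(t)$. So it equals $cA_t^{\mathbf a}$ with $c\in\mathbb K^\times\mathbb P$ and $\mathbf a\in\mathbb Z^n$. Applying a valuation in $\mathcal V_k$ gives $a_k\geq0$. The assertions follow.

(ii) In $\LL(t_k)$, the element $A_{k;t}$ is associate to $P_{k;t}$, hence prime. Let $M\in\U$ with $M/A_{k;t}\in\LL(t_k)$. For $\nu\in\mathcal V_k$, Proposition \ref{prop:one} gives $\LL(t_k)\subseteq\OO_\nu$. For all other $\nu$ it gives $\nu(A_{k;t})=0$. So $M/A_{k;t}\in\U$. Thus $A_{k;t}\U=\U\cap A_{k;t}\LL(t_k)$ is a prime ideal.

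(iii) A primitive monomial $y$ belongs to a basis of the group of monomials, so $1+y$ is prime.
\end{proof}

\begin{theorem}\label{thm:ufd}
The algebra $\U$ is factorial if and only if each $P_{k;t}$ is irreducible in $\LL(t_k)$. In particular, it is factorial if the exponent vector of each $\hX_{k;t}$ is primitive.
\end{theorem}

\begin{proof}
If $\U$ is factorial, the irreducible element $A_{k;t}$ is prime. It stays prime in the localization $\LL(t_k)$ of $\U$, where it is a non-unit associate to $P_{k;t}$.

Conversely, the $A_{k;t}$ are prime by Lemma \ref{lem:prime}. Using Theorem \ref{thm:main}, choose in each associate class of primes of $\LL(t)$ an element $q\in\U$ divisible by no $A_{k;t}$. Every non-zero $M\in\U$ equals $cA_t^{\mathbf a}q_1\cdots q_\ell$ with $c\in\U^\times$, $\mathbf a\in\mathbb Z^n$ and the $q_i$ among the chosen elements. The prime $A_{k;t}$ divides none of the other factors, so $a_k\ge0$. Hence $q$ divides $M$ in $\U$ whenever it does so in $\LL(t)$. So each $q$ is prime in $\U$, and $M$ is a unit times a product of primes.
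\end{proof}

In geometric type no variable divides $P_{k;t}$, so its irreducibility can equally be tested in the polynomial ring, as in \cite{CKQ}.

\section{Application to cluster Poisson variables}\label{sec:poisson}

Let $\mathbb P=\mathbb Q_{\rm sf}(X_{t_0})$ be the universal semifield of subtraction-free rational functions. Any seed can serve as $t_0$. The $X_{k;t}$ are the \emph{cluster Poisson variables}. The identities that we study do not depend on $\mathbb K$, so we take $\mathbb K=\mathbb Z$.

The group $\mathbb P$ embeds in the free abelian group $\mathbb Q(X_{t_0})^\times/\{\pm1\}$, so it is free. Each $X_t$ freely generates the field $\mathbb Q(X_{t_0})$. Its entries are therefore multiplicatively independent, and none is a proper power. So $\U$ has full rank, and all cluster variables are prime by Lemma \ref{lem:prime}.

The $\hX_{i;t_0}$ are algebraically independent. By \eqref{eq:hat}, substituting them for the $X_{i;t_0}$ turns $X_{k;t}$ into $\hX_{k;t}$. Hence
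\begin{equation}\label{eq:XX}
X_{k;t}=X_{j;t_0}\iff\hX_{k;t}=\hX_{j;t_0}.
\end{equation}

\begin{lemma}\label{lem:assoc}
Distinct cluster variables are not associate in $\U$.
\end{lemma}

\begin{proof}
Let $\varepsilon:\LL(t_0)\to\mathbb Q(X_{t_0})$ be the ring homomorphism that sends each $A_{i;t_0}$ to $1$ and each element of $\mathbb P$ to the rational function it denotes. The two coefficients of an exchange binomial have images with sum $1$. By induction, $\varepsilon$ sends every cluster variable to $1$. The only element of $\U^\times=\pm\mathbb P$ with image $1$ is $1$.
\end{proof}

The next proof is a non-tropical form of the duality between $g$-vectors and $c$-vectors \cite{NZ}. It is closely related to the compatible Poisson brackets of \cite{GSV}.

\begin{lemma}\label{lem:sign}
For any seeds $t$ and $t_0$, if $A_{k;t}=A_{j;t_0}$, then $\hX_{k;t}\ne\hX_{j;t_0}^{-1}$.
\end{lemma}

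\begin{proof}
Choose integers $d_i>0$ with $d_ib_{il}=-d_lb_{li}$; they work for every seed. Put $\langle\mathbf g,\mathbf c\rangle=\sum_id_ig_ic_i$ on $\mathcal F^n$, and
\[
\mathbf g_{k;t}=\Bigl(\frac{\partial\log A_{k;t}}{\partial\log A_{i;t_0}}\Bigr)_i,\qquad
\mathbf c_{k;t}=\Bigl(\frac{\partial\log\hX_{k;t}}{\partial\log\hX_{i;t_0}}\Bigr)_i .
\]
The first derivatives treat $\mathbb P$ as constant, and the second are taken in $\mathbb Q(\hX_{t_0})$.

We claim that $\langle\mathbf g_{a;t},\mathbf c_{b;t}\rangle=d_a\delta_{ab}$ for all $t$. This is clear at $t_0$. For a mutation at $l$, put
\[
u=\frac{\hX_l}{1+\hX_l},\qquad \beta_i=[-b_{il}]_++ub_{il},\qquad \gamma_i=[b_{li}]_+-ub_{li}.
\]
Then $d_i\beta_i=d_l\gamma_i$. Differentiating \eqref{eq:P} and \eqref{eq:hat} gives, for $i\neq l$,
\[
\mathbf g_l'=-\mathbf g_l+\sum_{h\ne l}\beta_h\mathbf g_h,\quad \mathbf g_i'=\mathbf g_i,\qquad
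\mathbf c_l'=-\mathbf c_l,\quad\mathbf c_i'=\mathbf c_i+\gamma_i\mathbf c_l .
\]
So $\langle\mathbf g_l',\mathbf c_i'\rangle=d_i\beta_i-d_l\gamma_i=0$, and the other pairings are visibly unchanged. This proves the claim.

If $A_{k;t}=A_{j;t_0}$ and $\hX_{k;t}=\hX_{j;t_0}^{-1}$, then $d_k=\langle\mathbf g_{k;t},\mathbf c_{k;t}\rangle=-d_j$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:binomial}
If $P_{k;t}=P_{j;t_0}$, then $\hX_{k;t}=\hX_{j;t_0}^{\pm1}$.
\end{lemma}

\begin{proof}
Write $P_{j;t_0}=w(1+y)$, where $y=\hX_{j;t_0}$ and $w$ is a monomial in $t_0$. Dividing the two terms of $P_{k;t}$ by $w$ gives $f_+,f_-\in\LL(t_0)$ with $f_++f_-=1+y$ and $f_+/f_-=\hX_{k;t}$.

The primitive monomial $y$ belongs to a basis of the group of monomials in $t_0$. Give the members of this basis positive real values. The exchange relations are subtraction-free, so $f_\pm>0$, and thus $0<f_+<1+y$. A Laurent polynomial in one variable that is bounded on $\mathbb R_{>0}$ is constant, so $f_+$ depends only on $y$. Letting $y$ tend to $0$ and to $\infty$ gives $f_+=a+by$ with integers $0\le a,b\le1$. Since $f_\pm\neq0$, we get $\{f_+,f_-\}=\{1,y\}$.
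\end{proof}

\begin{theorem}\label{thm:poisson}
Let $t,t_0$ be seeds, $t'=\mu_k(t)$ and $t_1=\mu_j(t_0)$. Put $M_\pm=\prod_iA_{i;t}^{[\pm b^t_{ik}]_+}$ and $N_\pm=\prod_iA_{i;t_0}^{[\pm b^{t_0}_{ij}]_+}$. The following are equivalent.
\begin{itemize}
\item[(i)] $X_{k;t}=X_{j;t_0}$.
\item[(ii)] $A_{k;t}=A_{j;t_0}$, $M_+=N_+$ and $M_-=N_-$.
\item[(iii)] $A_{k;t}=A_{j;t_0}$ and $\{A_{i;t}\mid b^t_{ik}\ne0\}=\{A_{i;t_0}\mid b^{t_0}_{ij}\ne0\}$.
\item[(iv)] $A_{k;t}=A_{j;t_0}$ and $\{A_{i;t}\mid b^t_{ik}\ne0\}\subseteq A_{t_0}$.
\item[(v)] $A_{k;t}=A_{j;t_0}$ and $A_{k;t'}=A_{j;t_1}$.
\item[(vi)] $A_{k;t}=A_{j;t_0}$ and $P_{k;t}=P_{j;t_0}$.
\end{itemize}
\end{theorem}

\begin{proof}
Cluster variables are pairwise non-associate primes, so a product of cluster variables determines its factors.

(i)$\Rightarrow$(ii) and (vi): By \eqref{eq:XX}, $M_+N_-=N_+M_-$. No variable occurs in both $M_+$ and $M_-$, or in both $N_+$ and $N_-$. So $M_\pm=N_\pm$, and therefore $P_{k;t}=P_{j;t_0}$. This says that $A_{k;t}A_{k;t'}=A_{j;t_0}A_{j;t_1}$, so $A_{k;t}$ is $A_{j;t_0}$ or $A_{j;t_1}$. Since $\hX_{k;t}=\hX_{j;t_1}^{-1}$, Lemma \ref{lem:sign} for $t$ and $t_1$ excludes the second possibility.

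(ii)$\Rightarrow$(iii): Compare the prime factors of $M_+M_-=N_+N_-$.

(iii)$\Rightarrow$(iv) and (v)$\Leftrightarrow$(vi) are immediate.

(iv)$\Rightarrow$(i): The variables in $M_\pm$ differ from $A_{k;t}=A_{j;t_0}$, so they belong to $A_{t_1}$. Hence $\hX_{k;t}$ is a monomial in $t_1$, and it is primitive because $X_{k;t}$ is not a proper power. In $\LL(t_1)$, therefore, $P_{k;t}$ is associate to the prime $1+\hX_{k;t}$. It is divisible by $A_{j;t_0}$, which is associate to the non-unit $1+\hX_{j;t_0}$. So $1+\hX_{k;t}=\pm w(1+\hX_{j;t_0})$ for a monomial $w$ in $t_1$. Comparing terms gives $\hX_{k;t}=\hX_{j;t_0}^{\pm1}$. Lemma \ref{lem:sign} and \eqref{eq:XX} give (i).

(vi)$\Rightarrow$(i): Combine Lemma \ref{lem:binomial}, Lemma \ref{lem:sign} and \eqref{eq:XX}.
\end{proof}

\begin{remark}
By (i)$\Leftrightarrow$(v), the map $X_{k;t}\mapsto(A_{k;t},A_{k;t'})$ is a bijection from cluster Poisson variables to exchange pairs over the universal semifield. Transferring it to other coefficients uses \cite[Proposition 7.3]{CKQ}, which we do not reprove.
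\end{remark}

\end{document}
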